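\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{parskip}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Sm}{S^{\mathrm{m}}}
\newcommand{\thm}[1]{\textbf{\textit{#1.}}}

\title{Bending branes in any dimension\\ from the weak energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how energy conditions constrain the branes dual to boundaries and mirror-symmetric defects. Erdmenger, Flory and Newrzella showed that a static two-dimensional brane obeying the weak and strong energy conditions is either trivial or bends back to the AdS boundary. In Poincar\'e AdS, we prove this alternative in every dimension and for every subcritical tension, without assuming that the brane is static or symmetric. The only energy condition needed is the weak one, imposed on the matter in excess of the ultraviolet tension. We also obtain a sharp bound on the distance at which the brane returns, in terms of the null energy on a single light ray. For branes of dimension three or more, the null energy condition implies a Birkhoff theorem, and above a critical tension no such matter can be supported at all. In an arbitrary bulk, the weak energy condition is equivalent to the brane being a local barrier for entangling surfaces. We use this to extend the bending result, at zero tension, to time-dependent branes in eternal black holes.
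\end{abstract}

\section{Introduction}

In the AdS/BCFT correspondence \cite{Takayanagi,FTT}, the boundary of a conformal field theory extends into the bulk as a thin brane. The same equations describe a defect with mirror-symmetric surroundings. They equate the energy-momentum tensor on the brane with a combination of extrinsic curvatures, so that every energy condition is a statement about the shape of the brane. The first example was the holographic $g$-theorem: the null energy condition (NEC) makes the profile of a static brane convex \cite{Takayanagi}.

A global consequence was found by Erdmenger, Flory and Newrzella \cite{EFN}. For a two-dimensional brane, they showed that the weak and strong energy conditions (WEC and SEC) together are equivalent to the hypothesis of the Engelhardt--Wall barrier theorem \cite{EW}. They deduced that a non-trivial static brane obeying both conditions returns to the boundary, and they solved the case of a perfect fluid, with and without tension. In higher dimensions their equivalence fails. There they treated static, translation-invariant strips under a projected form of the SEC, and left the general problem open.

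Many more bending branes are now known. They can be supported by scalar fields in various dimensions \cite{Kanda} or by fluids outside a BTZ black hole \cite{Kim}. Ding, Liu and Miao recently bounded the width of static branes in the AdS soliton \cite{DLM}, and homogeneous time-dependent branes were studied in \cite{Kanda2,Fujiki}. These results rest on an ansatz that reduces the junction conditions to ordinary differential equations. Without symmetry, there are Riemannian rigidity theorems for umbilic hypersurfaces of hyperbolic space \cite{Souam,AdL}. They restrict the deformation in all asymptotic directions, whereas here the behaviour of the brane in the infrared is the unknown.

In this paper we make no ansatz for the brane and no assumption on its matter Lagrangian. Our main result is the bending theorem of section \ref{sec:bend}. It concerns a brane of any dimension $d\geq2$ in Poincar\'e AdS$_{d+1}$ that ends on a flat defect. If the matter in excess of the ultraviolet tension obeys the WEC, then either there is no such matter or the brane returns to the boundary, within a distance for which we give a sharp bound. Compared with \cite{EFN}, this removes the restriction on the dimension, staticity and the SEC in the interior, allows a tension for arbitrary matter, and makes the conclusion quantitative. For $d\geq3$ it also reveals a critical tension above which only the first alternative occurs.

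The proof uses two barriers. The NEC prevents null geodesics from touching the brane, which controls its tangent planes globally. The lower bound on the energy density keeps the brane outside an explicit convex region. Comparing the two gives the bound.

Section \ref{sec:review} fixes our conventions. In section \ref{sec:barrier} we identify the barrier properties expressed by the WEC and the NEC. Section \ref{sec:NEC} derives the global consequences of the NEC, and section \ref{sec:caps} constructs the comparison branes. We prove the bending theorem in section \ref{sec:bend}, treat black holes in section \ref{sec:BH} and conclude in section \ref{sec:conc}. Appendix \ref{app:det} proves a statement for which \cite{EFN} reported numerical evidence. Appendix \ref{app:soliton} extends a width inequality of \cite{DLM} to all matter obeying the WEC.

\section{Review of the junction conditions}
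\label{sec:review}

We work in an asymptotically AdS spacetime of dimension $d+1\geq3$ and unit radius. The physical region $N$ is a connected open subset. Its boundary in the bulk is the brane $Q$, a smooth embedded timelike hypersurface with $N$ on one side. The ambient space $M$ consists of those points of the conformal boundary that have a neighbourhood whose bulk part lies in $N$. Thus $N\cup M$ is open in the conformal completion.

Let $n$ be the outward unit normal, $\gamma$ the induced metric and $K(v,v')=g(\nabla_vn,v')$. This is minus the tensor $K^+$ of \cite{EFN}. The junction conditions \cite{Israel,Takayanagi} are
\begin{equation}
K_{ij}-K\gamma_{ij}=S_{ij},\qquad S_{ij}=-T\gamma_{ij}+\Sm_{ij}.
\label{Israel}
\end{equation}
We have absorbed into $S_{ij}$ a factor $8\pi G_N$ for a boundary, or $4\pi G_N$ for a mirror-symmetric defect. The tension is subcritical, and we write
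\begin{equation}
T=(d-1)\tau,\qquad -1<\tau<1,\qquad \alpha_0=-\arcsin\tau .
\end{equation}
A tensor obeys the WEC if it is non-negative on timelike vectors. By continuity it is then non-negative on null vectors, which is the NEC. The NEC is the same condition for $S$ and for the matter part $\Sm$.

Let $l$ be a null vector and $u$ a unit timelike vector, both tangent to $Q$. Let $u^\perp$ be the spacelike $(d-1)$-plane in $TQ$ orthogonal to $u$. Since $K=-K(u,u)+\tr_{u^\perp}K$, equation \eqref{Israel} gives
\begin{equation}
S(l,l)=K(l,l),\qquad S(u,u)=\tr_{u^\perp}K .
\label{traces}
\end{equation}

Our main background is Poincar\'e AdS,
\begin{equation}
\dd s^2=\frac{1}{z^2}\left(-\dd t^2+\dd x^2+\dd y^2+\dd z^2\right),\qquad y\in\mathbb{R}^{d-2},\quad z>0 .
\label{AdS}
\end{equation}
A dot between vectors denotes the flat metric in the bracket. If $\hat n$ and $k$ are the unit normal and extrinsic curvature in that metric, then $K^i{}_j=z\,k^i{}_j-\hat n^z\delta^i_j$. Hence
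\begin{equation}
S(l,l)=\frac{k(l,l)}{z},\qquad S(u,u)=z\tr_{u^\perp}k-(d-1)\hat n^z .
\label{flat}
\end{equation}
The plane $Q_0=\{x=z\tan\alpha_0\}$, with $N$ on the side of larger $x$, has $K_{ij}=\tau\gamma_{ij}$ and $\Sm=0$.

We will use Hopf's maximum principle in the following form \cite[Lemma 3.4 and Theorem 3.5]{GT}. Suppose that $\varphi\geq0$ satisfies
\begin{equation}
A^{ij}\partial_i\partial_j\varphi\leq C\left(\varphi+|\partial\varphi|\right)
\label{Hopf}
\end{equation}
on a connected domain, with $A^{ij}$ bounded and uniformly positive definite. If $\varphi$ vanishes at an interior point, then $\varphi\equiv0$. The same holds if $\varphi$ and its normal derivative vanish at a point where the boundary is smooth. The domain may be an interval.

\section{Energy conditions and barriers in any dimension}
\label{sec:barrier}

In this section the bulk metric is arbitrary. We denote by $r$ the signed distance from $Q$, positive in $N$. It is smooth near $Q$, and on $Q$ we have $\nabla r=-n$ and $\Hess r|_{TQ}=-K$.

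\subsection{Extremal surfaces}

By an extremal surface we mean a spacelike surface of codimension two with vanishing mean curvature vector, as used for holographic entanglement entropy \cite{RT,HRT}. Engelhardt and Wall observed that only a partial trace of $K$ enters at a point of contact, and exploited this for null and spacelike barriers \cite{EW}. The Riemannian counterpart is \cite{JT}. For a timelike brane, \eqref{traces} shows that this partial trace is the energy density.

\thm{Barrier Theorem} \textit{The tensor $S$ obeys the WEC if and only if every connected extremal surface in $N\cup Q$ that meets $Q$ is contained in $Q$. In that case, consider a continuous one-parameter family of connected extremal surfaces, anchored in $M$ and compact in the conformal completion. If one member lies in $N$, then all do.}

Assume the WEC, and let $\varUpsilon\subset N\cup Q$ meet $Q$ at $q$. Then $r|_\varUpsilon$ has a minimum at $q$, so $\varUpsilon$ is tangent to $Q$ there. Extremality gives $\Delta_\varUpsilon r=\tr_{T\varUpsilon}\Hess r$. Now $\tr_\Pi\Hess r$ is a smooth function on the bundle of spacelike $(d-1)$-planes $\Pi$. The equations $r=0$, $\dd r|_\Pi=0$ cut out a submanifold of this bundle transversally. On it $\Pi=u^\perp$ for some $u$, and the function equals $-S(u,u)\leq0$. Near $q$ we therefore have
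\begin{equation}
\Delta_\varUpsilon r\leq C\left(r+|\nabla^\varUpsilon r|\right).
\end{equation}
By the maximum principle $r|_\varUpsilon$ vanishes near $q$. So $\varUpsilon\cap Q$ is open and closed in $\varUpsilon$, and $\varUpsilon\subset Q$.

For a family, the set of parameters for which the surface lies in $N$ is open by compactness. A limit of such surfaces lies in $N\cup Q$. It is not contained in $Q$, since it is anchored in $M$, and hence it does not meet $Q$. The set of parameters is thus also closed.

Conversely, let $S(u,u)<0$ at $q$, and let $K^\circ$ be the trace-free part of $K|_{u^\perp}$. The equation for extremal surfaces is a determined elliptic system, so it has a local solution with any prescribed second-order jet that satisfies it at $q$ \cite[chapter 14, section 3]{Taylor}. Choose the solution tangent to $u^\perp$ with second fundamental form $-K^\circ n$. At $q$,
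\begin{equation}
\Hess_\varUpsilon r=-K|_{u^\perp}+K^\circ=-\frac{S(u,u)}{d-1}\,\gamma|_{u^\perp}>0 .
\end{equation}
A small piece of this surface touches $Q$ at $q$ and otherwise lies in $N$. \hfill$\square$

\subsection{Null geodesics}

The NEC plays the same role for null geodesics. The next statement is an instance of the known equivalence of infinitesimal and local convexity \cite{Caponio}.

\thm{Lemma 1} \textit{Assume the NEC. A null geodesic segment in $N\cup Q$ that is tangent to $Q$ at some point, possibly an endpoint, is contained in $Q$.}

Along the geodesic $\ddot r=\Hess r(l,l)$. On the bundle of null vectors, this smooth function equals $-S(l,l)\leq0$ where $r=\dd r(l)=0$, and these equations are again transversal. Hence $\ddot r\leq C(r+|\dot r|)$ near the point of tangency, where $r=\dot r=0$. The maximum principle gives $r=0$ near that point, and connectedness gives $r=0$ on the whole segment. \hfill$\square$

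\section{Implications of the null energy condition}
\label{sec:NEC}

From here until section \ref{sec:BH} the background is \eqref{AdS}, in which null geodesics are straight lines. We write points as $(t,\bx)$. We call a spatial point $\bb$ with $z\geq0$ \emph{permanent} if its entire worldline $\mathbb{R}\times\{\bb\}$ lies in $N\cup M$.

\subsection{A global constraint on the tangent planes}

\thm{Lemma 2} \textit{Assume the NEC and let $\bb$ be permanent. Both null segments from any point of $N$ to the worldline of $\bb$ lie in $N\cup M$. At every point $(t,\bx)$ of $Q$,}
\begin{equation}
\hat n\cdot(\theta,\bb-\bx)<0\qquad\text{\textit{whenever}}\quad|\theta|\leq|\bb-\bx| .
\label{visible}
\end{equation}

We adapt the continuity argument by which locally convex sets are shown to be convex. Fix a sign, and for $q=(t,\bx)$ let $\sigma(q)$ be the segment from $q$ to $(t\pm|\bb-\bx|,\bb)$. Let $V$ be the set of $q\in N$ with $\sigma(q)\subset N\cup M$. It is open, and it contains the points of $N$ close enough to a given point of the worldline.

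Let $q\in N\cup Q$ be a limit of points of $V$. The bulk part of $\sigma(q)$ lies in $N\cup Q$. It is not contained in $Q$, because the segment ends in the open set $N\cup M$. By Lemma 1 it is nowhere tangent to $Q$, so none of its interior points lies on $Q$. Thus $V$ is closed in $N$, and $V=N$.

Every $q\in Q$ is now such a limit, and $\sigma(q)$ enters $N$ transversally at $q$. This is \eqref{visible} for $\theta=\pm|\bb-\bx|$. The other values of $\theta$ follow by linearity. \hfill$\square$

\subsection{A Birkhoff theorem}

\thm{Birkhoff Theorem} \textit{Let $d\geq3$ and assume the NEC. If $M$ contains a plane $\{x=x_1\}$, then $N=\mathbb{R}^{1,d-2}\times\mathcal{C}$, where $\mathcal{C}$ is a convex region of the $(x,z)$ half-plane.}

All points $\bb$ of this plane are permanent. Send $\bb$ to infinity along a unit vector $\omega$ in the $y$-directions. Then \eqref{visible} gives $\hat n\cdot(\pm1,\omega)\leq0$ for both signs and all $\omega$. This set of vectors is symmetric under reversal, so all the products vanish, and $\partial_t$ and $\partial_y$ are tangent to $Q$ everywhere. Since $Q$ is closed in the bulk, both $Q$ and $N$ are invariant under these translations. Every point of the cross-section $\mathcal{C}$ is then permanent, and Lemma 2 shows that $\mathcal{C}$ is convex. \hfill$\square$

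The static strip ansatz of \cite{EFN} is therefore forced for $d\geq3$. In particular, $S(l,l)=0$ for $l=(1,\omega)$. This excludes any isotropic perfect fluid with $\rho+p>0$, whatever its motion.

For $d=2$ there is no such theorem. The fluid solutions of \cite{EFN} have $\rho>0$ and $\rho+p>0$, so every sufficiently small, compactly supported deformation of them still obeys the WEC. The tensor $S$ defined by \eqref{Israel} remains conserved by the Codazzi equation.

\subsection{Light rays on the brane}

Suppose that $d=2$, or that $Q$ is invariant along $y$, and suppress $y$. Then $Q$ is a timelike surface in the space $(t,x,z)$, and we call its null curves \emph{light rays}. In $(x,z)$ components, define
\begin{equation}
e(\alpha)=(\sin\alpha,\cos\alpha),\qquad m(\alpha)=(-\cos\alpha,\sin\alpha).
\end{equation}
A light ray parametrised by $t$ has tangent $l=\partial_t+e(\alpha)$, with $\alpha(t)$ continuous. As $\hat n$ is a unit vector orthogonal to $l$, it has the form $\hat n=\pm m+cl$, and the sign is constant along the ray. We only need rays with the upper sign.

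Differentiating $\hat n\cdot l=0$ and using $\dot l=-\dot\alpha\,m$ gives $k(l,l)=\dot\alpha$. By \eqref{flat},
\begin{equation}
\dot\alpha=z\,\Sm(l,l).
\label{turning}
\end{equation}
Under the NEC the ray turns in one direction only. This is the convexity behind the $g$-theorem \cite{Takayanagi}, now for a brane that may move.

Next take $\theta=e\cdot(\bb-\bx)$ in \eqref{visible}. The vector $(\theta,\bb-\bx)$ is then orthogonal to $l$, so the unknown coefficient $c$ drops out:
\begin{equation}
m(\alpha)\cdot\bb<m(\alpha)\cdot\bx=z\sin\alpha-x\cos\alpha\qquad\text{for every permanent }\bb .
\label{support}
\end{equation}
However the brane moves, all permanent points lie on one side of each tangent line to the spatial path of the ray.

\section{Special case: Constant energy density}
\label{sec:caps}

To make use of \eqref{support} we need a large set of permanent points. It is provided by the static branes that have no energy density beyond their tension.

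\subsection{Brane embedding}

A static brane invariant along $y$ is determined by its profile, which is the spatial path of a light ray. The time $t$ along the ray is the flat arclength of the profile, and $\hat n=m$. From \eqref{Israel} and \eqref{flat}, the matter has energy density and pressure along the profile
\begin{equation}
\rho=z\dot\alpha-(d-1)(\sin\alpha+\tau),\qquad p=(d-1)(\sin\alpha+\tau).
\label{rhop}
\end{equation}
The pressure along $y$ is $-\rho$. Since $\dot\alpha=\dd\sin\alpha/\dd z$, the equation $\rho=0$ is solved by
\begin{equation}
\sin\alpha+\tau=(1+\tau)(z/z_*)^{d-1},\qquad\alpha_0\leq\alpha\leq\pi-\alpha_0 ,
\label{cap}
\end{equation}
where $z_*$ is the depth of the turning point. These solutions have $p\geq0$ and so obey the WEC. Their spatial sections are classical hypersurfaces of constant mean curvature in hyperbolic space. For $\tau=0$ they are the entangling surfaces of strips \cite{RT}, and for $d=2$ they are circular arcs.

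With $\nu=(d-2)/(d-1)$, equations \eqref{rhop} and \eqref{cap} give $\dd t/\dd\alpha\propto(\sin\alpha+\tau)^{-\nu}$. We define
\begin{equation}
w=\int_{\alpha_0}^{\pi-\alpha_0}\frac{\sin\beta\;\dd\beta}{(\sin\beta+\tau)^{\nu}},\qquad
I(\alpha)=\int_{\alpha_0}^{\alpha}\frac{\sin(\alpha-\beta)\,\dd\beta}{(\sin\beta+\tau)^{\nu}} .
\label{wI}
\end{equation}
Both integrals converge because $\nu<1$. If $w>0$, the profile running from $x=0$ to $x=\ell$ is
\begin{equation}
\bb(\alpha)=\frac{\ell}{w}\int_{\alpha_0}^{\alpha}\frac{e(\beta)\,\dd\beta}{(\sin\beta+\tau)^{\nu}},
\qquad\text{so that}\qquad m(\alpha)\cdot\bb(\alpha)=\frac{\ell}{w}\,I(\alpha).
\label{capsupport}
\end{equation}
Together with its base $[0,\ell]$, it forms a closed curve whose tangent turns monotonically through $2\pi$. It therefore bounds an open convex region $B_\tau(\ell)$, which we call the \emph{cap}. The tangent line at $\bb(\alpha)$ meets the closed cap only in that point. As the origin belongs to the closed cap, it follows that $I(\alpha)>0$ for $\alpha_0<\alpha\leq\pi-\alpha_0$.

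\subsection{The critical tension}

The sign of $w$ is that of the ratio of width to depth,
\begin{equation}
W(\tau)=2\int_0^1\frac{s\,\dd\zeta}{\sqrt{1-s^2}},\qquad s=1-(1+\tau)(1-\zeta^{d-1}).
\end{equation}
This function is continuous, strictly decreasing and positive for $\tau\leq0$. For $d=2$ we have $w=2\sqrt{1-\tau^2}>0$, and we set $\tau_c=1$.

For $d\geq3$, the integrand at $\tau=1$ behaves as $-\frac12\zeta^{-(d-1)/2}$ near $\zeta=0$. By monotone convergence $W\to-\infty$ as $\tau\to1$. So $W$ has a unique zero $\tau_c\in(0,1)$, and caps exist precisely for $\tau<\tau_c$. At fixed width, their depth diverges as $\tau\to\tau_c$.

For $d=3$, substitute $\sin\beta=1-(1+\tau)\sin^2\psi$. Then $w=0$ becomes $2\mathsf{E}=\mathsf{K}$ for the complete elliptic integrals with parameter $(1+\tau)/2$. This is the equation of Euler's figure-eight elastica, whose known root $0.826\ldots$ gives $\tau_c\approx0.65$. Self-intersection also limits the tension of branes without matter in Euclidean black holes \cite{Cooper,FR}, although the threshold there is different.

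\subsection{Caps as barriers}

\thm{Lemma 3} \textit{Let $\tau<\tau_c$ and let $\Sm$ obey the WEC. If $M$ contains the strip $\{0<x<\ell\}$, with $\ell$ finite, then every point of $B_\tau(\ell)$ is permanent.}

The cap depends continuously on the tension, so it suffices to prove this for $B_{\tau'}(\ell)$ with $\tau'<\tau$. Let $F(x,z)$ be the function on $z\geq0$ that equals $1$ on the arc of this cap and is homogeneous of degree one about the midpoint of its base. The cap is $\{F<1,\ z>0\}$. For $z>0$ the function $F$ is smooth, and Euler's relation gives $|\nabla F|\geq1/D$, where $D$ is the diameter of the cap. The level curves are dilated copies of the arc, so on each of them
\begin{equation}
\nabla F=|\nabla F|\,m,\qquad \Hess F(e,e)=|\nabla F|\,\dot\alpha,\qquad z\dot\alpha-(d-1)\sin\alpha=(d-1)\tau' .
\label{level}
\end{equation}

Let $E$ be the complement of $N\cup M$ in the closed half-space, and suppose that it contains a point with $F<1$. For all small $\epsilon>0$, the function
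\begin{equation}
G=F+\epsilon t^2
\end{equation}
then takes a value below $1$ on the closed set $E$. It attains its minimum there, because its sublevel sets are compact in $(t,x,z)$ and, for $d\geq3$, $E$ is invariant along $y$ by the Birkhoff theorem. The minimum is not at $z=0$, where $F<1$ implies $0<x<\ell$. It is not in the interior of $E$, as $\dd G\neq0$. So it lies on $Q$.

At the minimum, the gradient of $G$ equals $\lambda\hat n$ with $\lambda>0$, and $\Hess G\geq\lambda k$ on $TQ$. Here $\lambda^2=|\nabla F|^2-4\epsilon^2t^2$. Since $\epsilon t^2<1$,
\begin{equation}
1\leq\frac{|\nabla F|}{\lambda}\leq\frac{1}{\sqrt{1-4\epsilon D^2}} .
\label{boost}
\end{equation}
The spacelike plane spanned by $e$ and the $y$-directions is annihilated by $\dd G$. It is therefore tangent to $Q$ and equals $u^\perp$ for some observer $u$. Using \eqref{flat}, \eqref{level} and $\hat n^z=|\nabla F|\sin\alpha/\lambda$, we find
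\begin{equation}
S(u,u)\leq\frac{|\nabla F|}{\lambda}\left(z\dot\alpha-(d-1)\sin\alpha\right)=\frac{|\nabla F|}{\lambda}\,(d-1)\tau' .
\label{contact}
\end{equation}
By \eqref{boost}, this is less than $(d-1)\tau=T$ for small $\epsilon$. But the WEC for $\Sm$ states that $S(u,u)\geq T$, which is a contradiction. \hfill$\square$

The factor $|\nabla F|/\lambda$ is the relative boost between the brane and the cap. A comparison at one instant would leave it uncontrolled, and would fail for positive tension. The term $\epsilon t^2$ selects a contact at which the brane is almost at rest.

\section{The bending theorem}
\label{sec:bend}

\subsection{Statement and proof}

Let $Q$ be a connected brane in \eqref{AdS} that ends on the flat defect $\{x=z=0\}$, in the following sense.
\begin{itemize}
\item[(a)] $M$ contains a strip $\{0<x<\ell'\}$ for some $\ell'>0$. We denote the supremum of these widths by $\ell\in(0,\infty]$.
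\item[(b)] Near the defect, $N=\{x>X(t,y,z)\}$, where $X$ is $C^1$ up to $z=0$. At $z=0$ we have $X=0$ and $\partial_zX\geq\tan\alpha_0$.
\end{itemize}
Condition (b) says that the matter does not raise the ultraviolet tension above $T$. For a static brane with $d=2$ and $T=0$, it is the inequality $x_+'\geq0$ that expresses the SEC in \cite{EFN}, imposed only at $z=0$.

The edge of $M$ lies in the closure of $Q$. So if $\ell$ is finite, the brane returns to the boundary, and $\ell$ is the distance of closest return.

\thm{Bending Theorem} \textit{Let $d\geq2$ and $|\tau|<1$. Assume (a), (b) and the WEC for $\Sm$. Then exactly one of the following holds.}
\begin{enumerate}
\item \textit{$Q$ is the plane $Q_0$, and $\Sm$ vanishes identically.}
\item \textit{The tension satisfies $\tau<\tau_c$, and $\ell$ is finite.}
\end{enumerate}
\textit{In the second case, the direction of each light ray emitted from the defect is}
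\begin{equation}
\alpha=\alpha_0+\int z\,\Sm(l,l)\,\dd t ,
\label{angle}
\end{equation}
\textit{integrated from the moment of emission. At every point $(x,z)$ of the ray at which $\alpha_0<\alpha\leq\pi-\alpha_0$,}
\begin{equation}
\boxed{\ \ell\leq\frac{w}{I(\alpha)}\,\left(z\sin\alpha-x\cos\alpha\right)\ }
\label{bound}
\end{equation}
\textit{with $w$ and $I$ given by \eqref{wI}. For every $d$ and every $\tau<\tau_c$, the branes \eqref{cap} satisfy the hypotheses and saturate \eqref{bound} at all these angles. Hence neither the coefficient in the bound nor $\tau_c$ can be lowered.}

For $d\geq3$ the Birkhoff theorem applies by (a), so we may suppress $y$ in all cases. By (b), the null direction field of $Q$ with $\dot z>0$ is continuous up to the defect and transverse to it. By Peano's theorem, a light ray leaves every point of the defect. Its initial angle $\alpha_{\mathrm{in}}$ obeys $\tan\alpha_{\mathrm{in}}=\partial_zX$, so $\alpha_0\leq\alpha_{\mathrm{in}}<\pi/2$. Initially $\hat n=m$, so \eqref{turning} and \eqref{support} apply, and $\alpha\geq\alpha_0$ along the ray. As $Q$ is closed in the bulk, the ray continues for all time unless it comes back to $z=0$.

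Suppose that $\alpha\equiv\alpha_0$ on all these rays. They are then straight half-lines that fill $Q_0$. So $Q_0$ is an open and closed subset of $Q$, and the first alternative holds. It remains to treat the case in which $\alpha>\alpha_0$ somewhere on some ray.

First let $\tau<\tau_c$. By Lemma 3, the points of $B_\tau(\ell')$ are permanent for every finite $\ell'\leq\ell$. In \eqref{support}, let $\bb$ approach the point $\bb(\alpha)$ of this cap. By \eqref{capsupport},
\begin{equation}
\frac{\ell'}{w}\,I(\alpha)\leq z\sin\alpha-x\cos\alpha\qquad\text{for }\alpha_0\leq\alpha\leq\pi-\alpha_0 .
\end{equation}
The right-hand side vanishes at emission. Hence $I(\alpha_{\mathrm{in}})=0$, so $\alpha_{\mathrm{in}}=\alpha_0$, and \eqref{turning} integrates to \eqref{angle}. Taking $\ell'\to\ell$ gives \eqref{bound}. By continuity, some ray passes through an angle with $I(\alpha)>0$, so $\ell$ is finite. Saturation by the caps is the second equation in \eqref{capsupport}.

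Now let $\tau\geq\tau_c$, so that $d\geq3$ and the brane is static. The inequality $S(u,u)\geq T$ remains true when $T$ is lowered, so Lemma 3 applies to $B_{\tau'}(\ell')$ for every $\tau'<\tau_c$. These caps become arbitrarily deep, and the entire vertical half-line $x=\ell'/2$ is permanent. Sending $\bb$ to infinity along it, \eqref{support} gives $\sin\alpha\leq0$. Thus $\alpha$ stays in $[\alpha_0,0]$, and $z$ increases to infinity along the ray. By \eqref{rhop},
\begin{equation}
\frac{\dd}{\dd z}\,\frac{\sin\alpha+\tau}{z^{d-1}}=\frac{\rho}{z^{d}}\geq0 .
\end{equation}
The quantity being differentiated is non-negative, non-decreasing and tends to zero at infinity. It therefore vanishes, so $\alpha\equiv\alpha_0$ and only the first alternative is possible. \hfill$\square$

\subsection{Consequences}

For $d=2$ the bound is elementary. Let $\delta=\alpha-\alpha_0$ be the integrated null energy in \eqref{angle}, a time $t$ after emission. Then $I=1-\cos\delta$, and
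\begin{equation}
z\sin\alpha-x\cos\alpha=\int_0^t\sin\left(\alpha(t)-\alpha(t')\right)\dd t'\leq t\sin\delta\qquad\text{for }\delta\leq\pi/2 .
\end{equation}
For an arbitrarily moving brane we obtain
\begin{equation}
\ell\leq2\sqrt{1-\tau^2}\;t\,\cot\frac{\delta}{2},\qquad 0<\delta\leq\frac{\pi}{2}.
\end{equation}
In any dimension, \eqref{bound} reads $\ell\leq W(\tau)\,z$ at a turning point $\alpha=\pi/2$. For $d=2$ and $T=0$ this is $\ell\leq2z$. The massless scalar solution has $\ell\approx1.2\,z$ \cite{Kanda}, and the fluids $p=a\rho$ of \cite{EFN} approach equality as $a\to\infty$.

For $\tau\leq0$ the theorem extends to holographic RG flows. Replace $1/z^2$ in \eqref{AdS} by $1/\Omega(z)^2$ on $0<z<\infty$, with $\Omega(0)=0$ and $\Omega'(0)=1$. The bulk NEC is $\Omega''\geq0$, which implies $\Omega'\geq\Omega/z\geq1$. Section \ref{sec:NEC} is unchanged, except that $\Omega$ replaces $z$ in \eqref{turning}, and hence in \eqref{angle}. Caps with $\tau'<0$ have $\sin\alpha>0$, so the bracket in \eqref{contact} becomes
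\begin{equation}
\Omega\dot\alpha-(d-1)\Omega'\sin\alpha\leq\frac{\Omega}{z}\,(d-1)\tau'\leq(d-1)\tau' .
\end{equation}
Lemma 3 and the bound \eqref{bound} follow as before.

\subsection{The role of the assumptions}

The WEC cannot be weakened to the NEC. A static profile on which $\alpha$ rises from $\alpha_0$ to a limit below $\pi/2$ obeys the NEC and never returns. Such profiles describe boundary RG flows \cite{Takayanagi,Kanda}. Condition (b) is also needed, since a plane of tension greater than $T$ satisfies all the other hypotheses.

For $d\geq3$, the background cannot be replaced by an arbitrary solution of Einstein's equations. Consider the Siklos wave \cite{Siklos}
\begin{equation}
\dd s^2=\frac{-2\,\dd x^+\dd x^-+H\,(\dd x^+)^2+\dd x^2+\dd\tilde y^2+\dd z^2}{z^2},\qquad
H=\frac{z^d}{\left((x+1)^2+z^2\right)^{(d+1)/2}},
\end{equation}
on $N=\{x>0\}$, with $\tilde y\in\mathbb{R}^{d-3}$. It is a vacuum solution, because $H_{xx}+H_{zz}-(d-1)H_z/z=0$. The brane $x=0$ carries null dust, with $S_{++}=-H_x/2z>0$. It obeys both the WEC and the SEC, and it does not return. This is possible because the dust changes the state of the ambient theory.

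\section{Branes at finite temperature}
\label{sec:BH}

Black holes are in general not conformally flat, so we need a different argument. We set $T=0$ and consider any metric of the form
\begin{equation}
\dd s^2=\frac{1}{z^2}\left(\hat g_{\mathcal B}+\dd x^2\right),\qquad x\in\mathbb{R}.
\label{warped}
\end{equation}
Here $\hat g_{\mathcal B}$ is a smooth Lorentzian metric on a $d$-dimensional manifold $\mathcal B$ with timelike boundary, and $z$ is a defining function for that boundary. We impose neither field equations nor further symmetries.

A \emph{bridge} is a compact connected spacelike hypersurface of $\mathcal B$ that ends on $z=0$ and has zero mean curvature in the metric $\hat g_{\mathcal B}/z^2$. Let $U$ be a connected open subset of the interior of $\mathcal B$ that is covered by bridges.

The main examples are the eternal planar BTZ, Schwarzschild and non-extremal Reissner--Nordstr\"om black holes, with the $y$-directions compactified on a torus. A slice of constant $t$, continued through the bifurcation surface, is fixed by a time reflection and is therefore a bridge. So $U$ may be an entire exterior region.

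\thm{Black Hole Theorem} \textit{Let $S$ obey the WEC. Suppose that (b) holds with $\alpha_0=0$ near one point $(\xi_0,0)$ of the conformal boundary, and that $U$ contains all interior points near $\xi_0$. Suppose also that}
\begin{equation}
\{z=0,\ x>0\}\subset M,\qquad\{z>0,\ x>x_1\}\subset N\quad\text{\textit{for some }}x_1 .
\label{noreturn}
\end{equation}
\textit{Then $Q$ contains $U\times\{0\}$, and $S$ vanishes there.}

In other words, a brane that is non-trivial outside the horizon must return to a conformal boundary at $x>0$ or escape to $x=+\infty$.

The hypersurfaces of constant $x$ are totally geodesic, so $\Gamma\times\{x\}$ is an extremal surface for every bridge $\Gamma$. By \eqref{noreturn}, it is anchored in $M$ for $x>0$ and lies in $N$ for large $x$. The barrier theorem gives
\begin{equation}
U\times(0,\infty)\subset N .
\label{oneside}
\end{equation}

Wherever $N$ has the form $\{x>X(\xi)\}$, the NEC states that $l^il^j\hat\nabla_i\hat\nabla_jX\geq0$ for all null vectors $l$ of the rescaled induced metric $\hat g_{\mathcal B}+\dd X^2$. Choose a continuous orthonormal frame $e_0,\dots,e_{d-1}$ for this metric, and sum over $l=e_0\pm e_a$. The result is
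\begin{equation}
A^{ij}\hat\nabla_i\hat\nabla_jX\geq0,\qquad A^{ij}=(d-1)\,e_0^ie_0^j+\sum_{a=1}^{d-1}e_a^ie_a^j .
\label{elliptic}
\end{equation}
The matrix $A^{ij}$ is positive definite. Although the brane is timelike, the NEC thus implies an elliptic inequality for its embedding.

At $\xi_0$ the differential $\dd X$ is proportional to the spacelike covector $\dd z$, so the rescaled induced metric is continuous and Lorentzian up to the boundary. Hence \eqref{elliptic} is uniformly elliptic near $\xi_0$. By \eqref{oneside}, $\varphi=-X$ is non-negative there, and it satisfies \eqref{Hopf}. By (b), it vanishes at $\xi_0$ together with its normal derivative. So $X\equiv0$ near $\xi_0$.

The set $Z=\{\xi\in U:(\xi,0)\in Q\}$ is therefore non-empty, and it is closed in $U$. At a point of $Z$, \eqref{oneside} shows that $Q$ is tangent to $x=0$. Locally $N=\{x>X\}$, where $X\leq0$ has an interior zero. By \eqref{elliptic} and the maximum principle, $X$ vanishes nearby. Thus $Z$ is also open, and $Z=U$. Finally, $S=0$ on $U\times\{0\}$ because this hypersurface is totally geodesic. \hfill$\square$

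A static brane that crosses the horizon smoothly extends by reflection to the second exterior, and we recover the BTZ result of \cite{EFN}. For a moving brane, information about one exterior is not enough. To see this, restrict a fluid solution of \cite{EFN} of width $\ell$ to the region $\sqrt{x^2+z^2}+|t|<R$ of Poincar\'e AdS$_3$, with $R<\ell/2$. This region is isometric to a planar BTZ exterior. In it the brane obeys the WEC and the SEC, is anchored only once, and crosses the horizon.

\section{Conclusions and outlook}
\label{sec:conc}

We have shown that the bending found in \cite{EFN} depends neither on the low dimension nor on staticity. In Poincar\'e AdS, any matter that obeys the WEC and leaves the ultraviolet tension unchanged forces the brane back to the boundary, within the distance \eqref{bound}. Equivalently, a non-trivial brane dual to a half-space in this background must contain an observer who measures an energy density below the ultraviolet tension. For $d\geq3$ and $\tau\geq\tau_c$, the same is true for a strip. Three questions remain open.

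\textbf{Tension at finite temperature:} Section \ref{sec:BH} is restricted to $T=0$. Including a tension requires a version of Lemma 3 that controls the boost at the point of contact near a bifurcation surface.

\textbf{General states:} The bending theorem concerns exact solutions of the junction conditions in a prescribed bulk. The Siklos example shows that a version with an unknown bulk must involve the state of the ambient theory. Appendix \ref{app:soliton} treats one case with Casimir energy.

\textbf{Asymmetric junctions:} Without mirror symmetry, the energy conditions constrain only the sum of two extrinsic curvatures. Our barrier arguments then do not apply to either side separately.

\appendix

\section{The determinant condition in three dimensions}
\label{app:det}

For $d=3$, reference \cite{EFN} reported numerical evidence that three conditions together imply the full hypothesis of \cite{EW}, which in our convention is $K(v,v)\geq0$ for all $v$. They are the dominant energy condition (DEC), the condition $\det S_{ij}\geq0$, and the SEC. We take the last to mean that $K_{ij}=S_{ij}-\frac12\gamma_{ij}\tr S$ is non-negative on timelike vectors. We now prove this implication. A tensor obeying the NEC is of Hawking--Ellis type I or II \cite{MM}.

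For type I, $S=\operatorname{diag}(\rho,p_1,p_2)$ in an orthonormal frame, and
\begin{equation}
2K=\operatorname{diag}(\rho+p_1+p_2,\ \rho+p_1-p_2,\ \rho-p_1+p_2).
\end{equation}
The first entry is non-negative by the SEC. The DEC gives $\rho\geq|p_a|$, so either $S=0$ or the determinant condition gives $p_1p_2\geq0$. In both cases $|p_1-p_2|\leq\rho$, as required.

For type II, $S=-\mu\gamma_2+\chi\,l\otimes l+p\,e\otimes e$. Here $\gamma_2$ is the metric of a timelike plane, $l$ is a null covector in it, $e$ is its unit normal and $\chi>0$. Then
\begin{equation}
K=-\frac p2\,\gamma_2+\chi\,l\otimes l+\left(\mu+\frac p2\right)e\otimes e,\qquad\det S=-\mu^2p .
\end{equation}
The SEC, applied to observers boosted towards $l$, gives $p\geq0$. The DEC gives $\mu\geq|p|$ \cite{MM}. The determinant condition then forces $p=0$, and $K$ is non-negative. \hfill$\square$

\section{Static branes in the AdS soliton}
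\label{app:soliton}

A strip with Casimir energy is described by
\begin{equation}
\dd s^2=\frac{1}{z^2}\left(\frac{\dd z^2}{f}+f\,\dd x^2-\dd t^2+\dd y^2\right),\qquad f=1-z^d ,
\end{equation}
and its Casimir amplitude is $\ell^d$. Let $\ell_0(T)$ be the width of the brane without matter. For $T<0$, Ding, Liu and Miao proved $\ell\leq\ell_0(T)$ for a massless scalar, and found that scalars of negative mass squared can violate it when $d\geq3$ \cite{DLM}. We show that for $T<0$ it holds for all matter obeying the WEC. As in their work, the brane is static and invariant along $y$, has one turning point, and has ultraviolet tension $T$ at both ends.

On either branch, let $\alpha$ be the angle between the profile and the radial direction, and set $v=\sqrt f\sin\alpha$. Then $\dd x/\dd z=\tan\alpha/f$ and $v(0)=|\tau|$. By Clairaut's relation, the curvature of the profile in the rescaled metric is $v'=\dd v/\dd z$. As in \eqref{rhop}, the WEC reads
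\begin{equation}
v'\geq0,\qquad zv'\geq(d-1)(v-|\tau|).
\end{equation}
So $\alpha$ increases from $\alpha_0$ to $\pi/2$. Let $z_0$ be the depth at which the brane without matter has the same angle, so that $\sqrt{f_0}\sin\alpha=|\tau|$ with $f_0=f(z_0)$. Using $\sqrt f(\sqrt f-\sqrt{f_0})\geq(f-f_0)/2$ and then the inequality of arithmetic and geometric means,
\begin{equation}
\frac{\dd\alpha}{\dd x}=\frac{\sqrt f\,v'}{\sin\alpha}+\frac d2z^{d-1}
\geq\frac{(d-1)(f-f_0)}{2z}+\frac d2z^{d-1}
=\frac{(d-1)z_0^d+z^d}{2z}\geq\frac d2z_0^{d-1}.
\end{equation}
The last expression is $\dd\alpha/\dd x$ for the brane without matter. Integrating the reciprocal over $\alpha$ on both branches gives $\ell\leq\ell_0(T)$. Equality requires $z=z_0$ throughout, that is $\Sm=0$. \hfill$\square$

\end{document}
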